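# The Conjugate Pairing Rule for Lyapunov Exponents in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetto, Cohen and Pugh found numerically that the conjugate pairing rule fails for small systems with an isoenergetic thermostat, and conjectured that it is recovered for a large number $N$ of particles. We prove that the answer depends on the order of the limits $N\to\infty$ and $t\to\infty$. At each fixed time the rule holds as $N\to\infty$, along every trajectory whose kinetic energy per particle is not too small. This covers potentials with bounded Hessian, where the mean error is $O(1/N)$, and also the WCA Lorentz gas. For the true Lyapunov exponents the conjecture is false in general. We construct a gas of non-interacting particles at fixed density in which, on an open set of initial conditions, half of the pairs miss the pairing level by a fixed amount. An arbitrarily weak random force restores the rule at infinite time.

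**Keywords:** Lyapunov exponents, Gaussian thermostat, pairing rule, thermodynamic limit.

## 1. Introduction.

This paper studies the Lyapunov spectrum of a large thermostatted system in three regimes: at finite times, at infinite time, and at infinite time with a weak noise. The dynamical arguments are in the main text, and the matrix estimates behind them are in two appendices.

Consider $N$ particles of unit mass in $d$ dimensions, and put $n=dN$. Let $U$ be the internal potential and $E\in\mathbb R^n$ a constant external field. With the Gaussian isoenergetic (IE) thermostat the equations of motion are

$$\dot q=p,\qquad \dot p=-\nabla U(q)+E-\alpha p,\qquad \alpha=\frac{(E,p)}{|p|^2}. \tag{1.1}$$

They conserve $H=|p|^2/2+U$. The isokinetic (IK) thermostat, which conserves $|p|^2$, has $E-\nabla U$ in place of $E$ in $\alpha$.

The conjugate pairing rule (CPR) says that the Lyapunov exponents form pairs with a common sum, equal to minus the time average of $\alpha$. Evans, Cohen and Morriss [1] used it to compute a transport coefficient from two exponents alone. Dressler [2] proved it for constant friction. For the IK thermostat, Dettmann and Morriss [3] proved a strong form, valid for each $N$, each initial condition and each finite time. Wojtkowski and Liverani [4] extended this to hard cores.

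Bonetto, Cohen and Pugh [5] showed numerically that the strong rule fails for the IE thermostat. From simulations of up to 32 particles in a Lorentz gas with Weeks–Chandler–Andersen (WCA) scatterers, they conjectured that pairing returns as $N\to\infty$. They left open whether $t\to\infty$ is needed as well. They also explained why the argument of [1], which neglects terms of order $1/N$ in the tangent flow, is not a proof.

Later, Wojtkowski [6] identified the geometric obstruction to exact IE pairing. Ruelle [7] obtained a formal equivalence of IK and IE states for infinite systems, and Castorrini [8] studied the mean-field limit of the thermostatted Lorentz gas; these works concern states rather than exponents. Panja and van Zon [9] argued that pairing fails for large sheared systems, through a term already present at constant friction. We know of no published proof or disproof of the conjecture of [5].

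Let $L_t$ be the tangent flow in the full phase space, and let $s_1\ge s_2\ge\cdots$ denote singular values. The local exponents are $\lambda_i(t)=t^{-1}\log s_i(L_t)$, and the Lyapunov exponents are their limits. Writing $\langle\cdot\rangle_t$ for a time average, we measure the pairing error by

$$P_r(t)=\frac1n\sum_{i=1}^n\big|\lambda_i(t)+\lambda_{2n+1-i}(t)+\langle\alpha\rangle_t\big|^r,\qquad r=1,2. \tag{1.2}$$

For bounded exponents, $P_1\to0$ is equivalent to $P_2\to0$. Removing the two trivial zero exponents, or using the variance of the pair sums as in [5], then changes $P_2$ only by $O(1/n)$.

We obtain three results.

1. **At finite times the conjecture is true.** For potentials with bounded Hessian, $P_1(t)\le Ce^{Ct}/N$. For the WCA Lorentz gas, $P_1(t)\to0$ at every fixed $t$. No chaotic or ergodic hypothesis is needed (Theorem 2.1).

2. **At infinite time it is false in general.** There is a system of non-interacting particles, with derivatives of the potential bounded uniformly in $N$, for which $P_1(\infty)$ and $P_2(\infty)$ tend to $1/2$ on open sets of initial conditions (Theorem 3.1).

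3. **Weak noise restores it.** With a random force of strength $\epsilon$, the Lyapunov exponents satisfy $P_2\le C\log(2/\epsilon)/\log n$ (Theorem 4.1).

Sections 2, 3 and 4 treat these in turn, and Section 5 discusses their scope. Appendix A1 deals with the singularity of the WCA potential, and Appendix A2 with the Gaussian estimates. Constants $C$ never depend on $N$, $t$ or $\epsilon$.

## 2. Local exponents.

For a matrix $V$ with $k$ columns put $\operatorname{vol}V=\det(V^TV)^{1/2}$. Put also

$$\Sigma_k(A)=\sum_{i\le k}\log s_i(A),\qquad \|A\|_{(k)}=\sum_{i\le k}s_i(A),$$

and let $\|A\|_1$ be the sum of all singular values. Recall that $\Sigma_k(A)$ is the maximum of $\log\operatorname{vol}(AV)$ over orthonormal $k$-frames $V$.

If $\dot V=SV$, the derivative of $\log\operatorname{vol}V$ is the trace of $S$ compressed to the span of $V$. Hence

$$\Big|\frac{d}{dt}\log\operatorname{vol}V\Big|\le\|S\|_{(k)}. \tag{2.1}$$

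The Gel'fand–Naimark theorem [10, Theorem III.4.5] states that, for invertible matrices, $\log s(KA)-\log s(A)$ is majorized by $\log s(K)$. In particular

$$\sum_i|\log s_i(KA)-\log s_i(A)|\le\sum_i|\log s_i(K)|. \tag{2.2}$$

Linearizing (1.1) gives $\dot L=(\check T+R)L$, where

$$\check T=\begin{pmatrix}0&I\\-U''&-\alpha I\end{pmatrix},\qquad 
R\binom{\xi}{\pi}=-\binom{0}{p}\frac{(E-2\alpha p,\pi)}{|p|^2}. \tag{2.3}$$

As in [5], we call the flow $\check L$ generated by $\check T$ the *mutilated* flow. With $J$ the standard symplectic matrix, $\check T^TJ+J\check T=-\alpha J$. Thus $\check L_t^TJ\check L_t=e^{-t\langle\alpha\rangle_t}J$, and the mutilated local exponents pair exactly. By (2.2),

$$P_1(t)\le\frac1{nt}\sum_i|\log s_i(K)|,\qquad K=L_t\check L_t^{-1}. \tag{2.4}$$

The norm of $R$ is not small, but its rank is one. Since $|E-2\alpha p|=|E|$, we have $\|R\|_1=|E|/|p|$ and $|\alpha|\le|E|/|p|$. We assume that, for some $B\ge1$,

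$$\big\langle|E|/|p|\big\rangle_t\le B. \tag{2.5}$$

As $|E|^2$ is of order $N$, this only asks that the kinetic energy per particle not be too small on time average.

**Theorem 2.1.** *Consider any trajectory of (1.1) satisfying (2.5).*

*(a) If $\|U''\|\le B$ along it, then $P_1(t)\le 2Be^{4Bt}/n$.*

*(b) Suppose instead that $H\le BN$ and $U=\sum_j\phi(q_j)$, where $\phi\ge0$, $|\nabla\phi|\le B(1+\phi)^{13/12}$ and $\|\phi''\|\le B(1+\phi)^{7/6}$. Then*

$$P_1(t)\le C\,\frac{t+2}{t}\Big(\frac{t+2}{\log n}\Big)^{5/12}.$$

The WCA potential used in [5], which behaves like $|q|^{-12}$ near each scatterer, satisfies the conditions on $\phi$ in (b).

*Proof of (a).* The matrix $K_s=\check L_t\check L_s^{-1}L_s\check L_t^{-1}$ goes from $I$ at $s=0$ to $K$ at $s=t$. It solves

$$\frac{dK_s}{ds}=(\check L_t\check L_s^{-1})\,R_s\,(\check L_t\check L_s^{-1})^{-1}K_s .$$

By (2.1), every frame $V$ therefore satisfies

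$$|\log\operatorname{vol}(KV)-\log\operatorname{vol}V|\le \exp\Big(2\int_0^t\|\check T\|\Big)\int_0^t\|R\|_1. \tag{2.6}$$

The right side is at most $Bte^{4Bt}$. Take for $V$ first the right singular vectors of $K$ with $s_i>1$, then those with $s_i<1$, and use (2.4). ∎

Part (b) is proved in Appendix A1.

The proof of (a) also covers the peculiar kinetic thermostat of [5]. There the friction is $-\alpha\tilde p$, where $\tilde p$ is the momentum relative to the center of mass, $\alpha=(f,\tilde p)/|\tilde p|^2$ and $f=E-\nabla U$. The generator is again $\check T+R$, now with $\|R\|_1\le(d+1)|f|/|\tilde p|+\|U''\|$. If $\|U''\|$ and $\langle|f|/|\tilde p|\rangle_t$ are at most $B$, the bound in (a) holds with an extra factor $d+2$.

## 3. Periodic orbits.

### A. The model.

Let $d=2$, $N=2M$ and $U=\sum_j\phi(q_j)$, and let every particle feel the field $E_0=(8,0)$. We first choose an orbit, and then a potential that supports it.

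Fix a smooth nonzero $\psi\ge0$ supported in $(0,1)$, and a small $a>0$ independent of $N$. Let $\theta(s)$ be $N$-periodic and equal to $\pi/4+a\psi(s)$ on $[0,N]$. Define a curve $Q(s)$ by

$$\dot Q=v\,\mathbf t,\qquad v=\cos\theta,\qquad \mathbf t=(\cos\theta,\sin\theta),\qquad \nu=(-\sin\theta,\cos\theta).$$

It is straight except for one small bend in each period, and

$$(E_0,\dot Q)=8|\dot Q|^2,\qquad E_0-8\dot Q=-8\sin\theta\;\nu. \tag{3.1}$$

Let $u(s)$ be smooth and $N$-periodic, with $u=3$ on $[0,M]$ and $u=1$ on $[M+1,N-1]$. On the two remaining unit intervals use fixed monotone interpolations. Put $\kappa=16-\dot u-u^2$.

The particles move on the torus whose lattice is generated by $Q(N)-Q(0)$ and $\nu(0)$. Its area is $N/\sqrt2+O(1)$, so the density has a positive limit. For a small $r_0$ independent of $N$, the tube $\{Q(s)+r\nu(s):|r|\le r_0\}$ is embedded in the torus. Take a smooth cutoff $0\le\chi\le1$, equal to 1 near zero and supported in $(-r_0,r_0)$. Set

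$$\phi\big(Q(s)+r\nu(s)\big)=\chi(r)\Big[\frac14-\frac{v^2}{2}-(8\sin\theta+v\dot\theta)\,r+\frac{\kappa-3\dot\theta^2}{2}\,r^2\Big], \tag{3.2}$$

and $\phi=0$ outside the tube.

Every derivative of $\phi$ is bounded uniformly in $N$. For small $a$ and $r_0$ we have $|\phi|\le1/8$. Hence $|p|^2\ge N/4$ on the whole energy surface $H=N/4$, and Theorem 2.1(a) applies to all of its trajectories.

On the curve, $\nabla\phi=-\dot v\,\mathbf t-(8\sin\theta+v\dot\theta)\nu$. Therefore $\ddot Q=-\nabla\phi+E_0-8\dot Q$ and $v^2/2+\phi=1/4$. By (3.1), for arbitrary phases $c_j$,

$$q_j(t)=Q(t+c_j),\qquad j=0,\dots,N-1, \tag{3.3}$$

is a solution of (1.1) of period $N$, with $\alpha=8$ and $H=N/4$.

**Theorem 3.1.** *Let $\delta>0$ be small. For all sufficiently large even $N$, the surface $H=N/4$ contains a nonempty open set of initial conditions on which $\langle\alpha\rangle_\infty=8$ and the $4N$ Lyapunov exponents exist and are as follows:*

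| position | number |
|---|---|
| equal to $0$ | $N+1$ |
| within $\delta$ of $-1$ | at least $N/2-1$ |
| within $\delta$ of $-3$ | at least $N/2-1$ |
| within $\delta$ of $-6$ | $N$ |
| within $\delta$ of $-8$ | $N-1$ |

*At most two exponents remain, and they lie between $-3$ and $-1$. Apart from $O(1)$ exceptions, $N$ pair sums are near $-8$, $N/2$ are near $-7$ and $N/2$ are near $-9$. Letting $\delta\to0$ slowly with $N$, both $P_1(\infty)$ and $P_2(\infty)$ tend to $1/2$.*

The mechanism is simple. Transverse perturbations decay at rates $(1,7)$ in the first half of the channel and $(3,5)$ in the second. A single particle with constant friction averages these to the paired rates $(2,6)$. The thermostat senses all particles but, up to a change of time, acts only on the one in the bend. It can therefore return a perturbation from the end of the first half to its beginning. This splits the rate 2 into 1 and 3. The rate 6 does not split, because its slower half comes second.

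The proof occupies the rest of this section. We begin with the orbit $c_j=j$.

### B. Reduction of the tangent flow.

Put $\mathcal D\xi=\ddot\xi+8\dot\xi+U''\xi$, so that $\mathcal Dp=0$. Tangent vectors obey $\mathcal D\xi=-\delta\alpha\,p$, where $\delta\alpha$ is the variation of $\alpha$. They conserve $\delta H(\xi)=(p,\dot\xi)+(\nabla U,\xi)$.

Take $\xi$ with $\delta H(\xi)=0$, and any solution $f$ of $\ddot f+8\dot f=-\delta\alpha$. Then $\eta=\xi-fp$ satisfies $\mathcal D\eta=-2\dot f\dot p$ and $\delta H(\eta)=-\dot f|p|^2$. That is,

$$\mathcal D\eta=2G\,\dot p,\qquad G=\delta H(\eta)/|p|^2. \tag{3.4}$$

The pairs $(\xi,f)$ form a space of dimension $2n+1$. The kernel of $(\xi,f)\mapsto\eta$ is spanned by $(p,1)$, so this map is onto the solutions of (3.4). It commutes with the shift by one period. The pairs with $\xi=0$ have Floquet multipliers $1$ and $e^{-8N}$.

Consequently the multipliers on the energy surface are those of (3.4) with one $e^{-8N}$ removed. The direction transverse to the surface adds one multiplier $1$.

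Now write $\eta_j=\sigma_jp_j+y_j\nu$ and

$$W_j=(p_j,\dot\eta_j)-(\dot p_j,\eta_j)=v^2\dot\sigma_j-2v\dot\theta\,y_j ,$$

where the coefficients for particle $j$ are evaluated at $s=t+j$. Since $\mathcal Dp=0$, the scalar product of $(\mathcal D\eta)_j$ with $p_j$ is $\dot W_j+8W_j$. Its scalar product with $\nu$ is

$$\ddot y_j+8\dot y_j+(\phi_{\nu\nu}-\dot\theta^2)y_j+2v\dot\theta\,\dot\sigma_j=\ddot y_j+8\dot y_j+\kappa y_j+2\dot\theta\,W_j/v .$$

By (3.1), $\delta H(\eta)=\sum_j(W_j-8\sin\theta\,y_j)$. In the variables $(Y_j,w_j,g)=e^{4t}(y_j,W_j,G)$, equation (3.4) thus becomes

$$\begin{aligned}
\ddot Y_j&=(\dot u+u^2)Y_j+2\dot\theta\,(vg-w_j/v),\\
\dot w_j&=-4w_j+2v\dot v\,g,\\
g&=|p|^{-2}\sum_k(w_k-8\sin\theta\,Y_k).
\end{aligned} \tag{3.5}$$

The $\sigma_j$ do not enter (3.5), and they contribute $N$ multipliers equal to 1.

Let $\mathcal M$ be the time-one map of (3.5), followed by the relabelling $j\to j+1$ modulo $N$. Then $\mathcal M^N$ is the period map. The remaining $3N$ exponents of (3.4) are therefore $\log|\mu|-4$, where $\mu$ runs over the eigenvalues of $\mathcal M$.

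### C. Counting the eigenvalues.

Put $z_j=(Y_j,\dot Y_j,w_j)$. Call a solution of the one-particle equations in (3.5) *free* if $g=0$, and let $A_j$ be the free propagator from $s=j$ to $s=j+1$.

For $0\le t\le1$ only particle 0 is in the bend. Hence $(\mathcal Mz)_{j+1}=A_jz_j$ for $1\le j\le N-1$, with $z_N=z_0$. Since $|p|^2=N/2+O(1)$,

$$(\mathcal Mz)_1=\big(A_0+O(N^{-1})\big)z_0+\frac2N\big(\Gamma+O(N^{-1})\big)\sum_{j=1}^{N-1}\big(w_j-4\sqrt2\,Y_j\big)(\cdot). \tag{3.6}$$

Here $\Gamma:C[0,1]\to\mathbb C^3$ sends a prescribed input $g$ to the value at time 1 of the one-particle solution with zero initial data. It does not depend on $N$. The error terms are operators, bounded in norm.

Eliminate $z_j=\mu^{1-j}A_{j-1}\cdots A_1z_1$ for $2\le j\le N$. The Schur complement formula gives

$$\det(\mu-\mathcal M)=\mu^{3N}\det\big(I-\mathcal A(\mu)\big),$$

where $\mathcal A(\mu)z_1$ is $\mu^{-1}$ times the right side of (3.6). By the argument principle, the number $\mathcal N(x)$ of eigenvalues with $|\mu|>e^x$ is minus the winding number of $\det(I-\mathcal A)$ on the circle $|\mu|=e^x$.

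We compute this $3\times3$ determinant in a basis of free solutions. With $w=0$ there are the two solutions

$$Y_+(s)=\exp\int_1^su,\qquad Y_-(s)=Y_+(s)\int_s^\infty Y_+^{-2}.$$

They satisfy $1/6\le Y_+Y_-\le1/2$ and $\dot Y_-=uY_--1/Y_+$. Their data at $s=1$ are $e_1=(1,3,0)$ and $e_2=(1/6,-1/2,0)+o(1)$. The third solution has data $e_3=(0,0,1)$.

On $[1,N]$ the three solutions are $O(e^{\varphi_i(s)})$, where $\varphi_1=-\varphi_2=\int_1^su$ and $\varphi_3=-4s$. At $s=N+1$ they equal $e^{\rho_i}e_i'$, where

$$\rho_1=-\rho_2=2N+O(1),\qquad \rho_3=-4N,$$

$$e_1'=e_1,\qquad e_2'=e_2,\qquad e_3'=e_3+O(1)e_1+O(1)e_2.$$

Let $\gamma_{ij}(t)$ be the value of $w-4\sqrt2\,Y$ for the $i$-th solution at $s=t+j$. Then

$$(I-\mathcal A)e_i=e_i-\mu^{-N}e^{\rho_i}\big(e_i'+O(N^{-1})\big)-\frac2N\big(\Gamma+O(N^{-1})\big)\sum_{j=1}^{N-1}\mu^{-j}\gamma_{ij}. \tag{3.7}$$

Fix a non-integer $x$ and let $|\mu|=e^x$. The terms of the sum are $O(e^{\varphi_i(j)-xj})$. Up to $O(1)$, the exponent is linear in $j$ on each half of the period, with nonzero slopes

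$$(3-x,\;1-x),\qquad(-3-x,\;-1-x),\qquad(-4-x,\;-4-x)$$

for $i=1,2,3$. It has an interior maximum only when $i=1$ and $1<x<3$. In every other case the sum is $O(1+e^{\rho_i-xN})$. The column (3.7) is then $e_i+o(1)$ if $\rho_i<xN$, and $-\mu^{-N}e^{\rho_i}(e_i'+o(1))$ if $\rho_i>xN$.

For non-integer $x\notin[1,3]$ it follows that

$$\det(I-\mathcal A)=(1+o(1))\prod_{i:\,\rho_i>xN}\big(-\mu^{-N}e^{\rho_i}\big).$$

For large $N$ this gives

$$\mathcal N(x)=\begin{cases}0,&x>3,\\ N,&-2<x<1,\\ 2N,&-4<x<-2,\\ 3N,&x<-4.\end{cases} \tag{3.8}$$

Now let $1<x<3$. Columns 2 and 3 are $e_2+o(1)$ and $e_3+o(1)$. In column 1 the terms near $j=M$ dominate, because $e^{(3-x)M}/N$ is exponentially larger than both $1$ and $e^{(2-x)N}$.

Let $\tilde Y(s)$ be the limit of $Y_+(M+s)/Y_+(M)$ as $N\to\infty$. It equals $e^{3s}$ for $s\le0$ and $\tilde Y(1)e^{s-1}$ for $s\ge1$. Let $\ell(g)$ be the $e_1$-coordinate of $\Gamma g$ in the limiting basis. Uniformly on the circle,

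$$\det(I-\mathcal A)=\frac{8\sqrt2}{N}\,\mu^{-M}Y_+(M)\,\big(h(\mu)+o(1)\big),$$

where, summing two geometric series,

$$h(\mu)=\ell\Big(\sum_{j\in\mathbb Z}\mu^{-j}\tilde Y(\cdot+j)\Big)=\frac{\mu\,\ell(e^{3t})}{e^3-\mu}+\ell(\tilde Y)+\frac{\tilde Y(1)\,\ell(e^{t})}{\mu-e}. \tag{3.9}$$

We must check that $h$ is not identically zero. The $e_1$-coordinate of $(Y,\dot Y,w)$ is $(\dot Y+3Y)/6$. Since $u=3$ on $[0,1]$, equation (3.5) gives

$$\ell(g)=\frac13\int_0^1e^{3(1-t)}\,\dot\theta\,(vg-w/v)\,dt ,$$

with $w=O(a)$. Integrating by parts,

$$\ell(e^t)=\frac{\sqrt2\,e^3}{3}\,a\int_0^1\psi(t)e^{-2t}\,dt+O(a^2),$$

which is positive for small $a$.

Thus $h$ has a pole at $\mu=e$ and at most two zeros. On a circle avoiding these zeros its winding number is $-1$, $0$ or $1$. Hence, for large $N$,

$$|\mathcal N(x)-M|\le1. \tag{3.10}$$

Apply (3.8) and (3.10) at $x=3\pm\delta$, $1\pm\delta$, $-2\pm\delta$ and $-4\pm\delta$, and subtract 4. Together with part B, this gives the table of Theorem 3.1 for the orbit $c_j=j$.

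### D. Nearby trajectories.

The time-$N$ map of the energy surface fixes every point of the $N$-dimensional torus (3.3). At the point $c_j=j$ its derivative has eigenvalue 1 with algebraic multiplicity exactly $N$. All other eigenvalues lie inside the unit circle.

Choose local coordinates $(c,\zeta)$ in which the torus is $\zeta=0$. In a suitable norm the map contracts $\zeta$ by a fixed factor and moves $c$ by $O(|\zeta|)$. Every sufficiently close trajectory therefore converges exponentially to a nearby orbit (3.3), and has $\langle\alpha\rangle_\infty=8$.

Along such a trajectory the derivatives of the time-$N$ map converge to the derivative at the limit point. By Perron's theorem [11], the Lyapunov exponents of a product of invertible matrices converging to an invertible limit are the logarithms of the moduli of the eigenvalues of that limit. These eigenvalues depend continuously on $c$, so the table persists on an open set. ∎

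## 4. Many particle systems with a weak random force.

We return to a general potential $U$. Assume that $\|U''\|$, $|E|/|p|$ and $\sqrt n/|p|$ are at most $B$ on the energy surface. Fix $0<\tau\le1/(8B^2)$ and $0<\epsilon\le1$. At the times $m\tau$, $m\ge0$, apply the impulsive force with components

$$F_{m,a}(q)=\frac{\epsilon}{\sqrt n}\sum_{b=1}^n\big(g^m_{ab}\cos q_b+\tilde g^m_{ab}\sin q_b\big), \tag{4.1}$$

where the $g$'s and $\tilde g$'s are independent standard Gaussians. Each component of the impulse has variance $\epsilon^2$.

The thermostat also acts during the kick. That is, $q$ is frozen while

$$\frac{dp}{ds}=F_m(q)-\beta p,\qquad \beta=\frac{(F_m,p)}{|p|^2},\qquad 0\le s\le1. \tag{4.2}$$

The energy is still conserved. We include the integrals of $\beta$ in $t\langle\alpha\rangle_t$.

**Theorem 4.1.** *For every initial distribution on the energy surface, independent of the noise, and every $t\in\tau\mathbb N$ with $t\ge\log n$, the error (1.2) formed with $\mathbb E\lambda_i(t)$ and $\mathbb E\langle\alpha\rangle_t$ satisfies*

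$$P_2\le C\,\frac{\log(2/\epsilon)}{\log n},\qquad C=C(B,\tau).$$

*The same bound holds for the Lyapunov exponents of every ergodic stationary state.*

In particular the noise may vanish with $N$, provided $\log(1/\epsilon)=o(\log N)$.

*Proof.* At any fixed $q$, the Jacobian $X_m=DF_m(q)$ has independent $N(0,\epsilon^2/n)$ entries and is independent of $F_m(q)$. The joint law does not depend on $q$. Hence the pairs $(F_m,X_m)$ evaluated along the trajectory are independent and identically distributed, and the $X_m$ are independent of the whole trajectory.

During a kick the tangent generator is $\check T+R$, where now

$$\check T=\begin{pmatrix}0&0\\X_m&-\beta I\end{pmatrix}$$

and $R$ has rank one. Both $\|\check T\|$ and $\|R\|_1$ are at most $\|X_m\|+B|F_m|/\sqrt n$. By Gaussian concentration, each exponential moment of this quantity is bounded uniformly in $n$ and $\epsilon$.

Cut $[0,t]$ at kick times into blocks of lengths between $t_0$ and $2t_0$, where $t_0\in\tau\mathbb N$ is close to $c\log n$. We may assume that $n$ is large. Let $L$ and $\check L$ be the true and mutilated flows over one block. We use three facts.

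First, (2.6) gives, for small enough $c$,

$$\mathbb E\sup_V\big|\log\operatorname{vol}(LV)-\log\operatorname{vol}(\check LV)\big|\le e^{Ct_0}\le n. \tag{4.3}$$

Second, let $\check L^\sharp$ be obtained from $\check L$ by transposing every $X_m$, and let $\Theta$ be the integral of the friction over the block. The generators satisfy $(\check T^\sharp)^TJ+J\check T=-\alpha J$, with $\beta$ for $\alpha$ during kicks. Hence

$$(\check L^{-1})^T=e^{\Theta}J\check L^\sharp J^{-1}. \tag{4.4}$$

Given the trajectory, $\check L^\sharp$ and $\check L$ have the same law. Therefore $\mathbb E\log s_i(\check L)+\mathbb E\log s_{2n+1-i}(\check L)=-\mathbb E\Theta$. The nonincreasing sequence

$$\tilde\lambda_i=\frac1t\sum_{\rm blocks}\mathbb E\log s_i(\check L)$$

thus pairs exactly to $-\mathbb E\langle\alpha\rangle_t$.

Third, let $V$ be an orthonormal $k$-frame determined by the trajectory and the $X_m$ of earlier blocks. Appendix A2 shows that

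$$\mathbb E\log\operatorname{vol}(\check LV)\ge\mathbb E\Sigma_k(\check L)-Cn\log(2/\epsilon). \tag{4.5}$$

Now bound $\mathbb E\Sigma_k(L_t)$ from above by subadditivity and (4.3). Bound it from below by following one frame under the true flow, orthonormalizing at the start of each block, and using (4.3) and (4.5). With $d_i=\mathbb E\lambda_i(t)-\tilde\lambda_i$, we obtain

$$\Big|\sum_{i\le k}d_i\Big|\le\frac{Cn\log(2/\epsilon)}{t_0}\qquad\text{for all }k.$$

The sequence $d_i$ is a difference of two monotone sequences bounded by $C$, so its total variation is bounded. Summation by parts gives $\sum_id_i^2\le Cn\log(2/\epsilon)/t_0$. Since $P_2\le(2/n)\sum_id_i^2$, the bound follows.

In an ergodic stationary state, $\mathbb E\lambda_i(t)$ converges to the $i$-th Lyapunov exponent by the subadditive ergodic theorem. ∎

## 5. Discussion.

1. Theorems 2.1(a) and 3.1 apply to the same system. For it, the pairing error tends to $0$ if $N\to\infty$ first, and to $1/2$ if $t\to\infty$ first. So the condition of large $t$ contemplated in [5] is unnecessary for local exponents, and taking that limit first can destroy the rule.

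2. The mutilated exponents of the orbit in Section 3 tend to $0,-2,-6,-8$, each with multiplicity $N$. The terms neglected in [1] thus move a quarter of the spectrum by an amount of order one. In [5] a perturbed Jordan block was given as a warning against the $1/N$ argument; see [12] for that phenomenon. Theorem 3.1 shows that the thermostat itself can produce such an instability.

3. The example needs neither two dimensions nor a strong field. For $d=3$, add a small periodic potential in the third coordinate $z$, equal to $25z^2/2$ near zero. This adds $2N$ exponents equal to $-4$, and the errors tend to $1/3$. Replacing $\phi(q)$ by $\phi(q/l)$ and $E$ by $E/l$ divides $\alpha$ and all exponents by $l$, so the relative violation is unchanged.

4. The use of noise to join long blocks of a matrix product goes back to Ledrappier and Young [13]; see also [14]. Its regularizing effect on large non-normal matrices is due to Śniady [15]. Theorem 4.1 requires a joining cost linear in the dimension, for a noise that acts on the momenta only. Note that the force (4.1) couples all the particles and is not a gradient.

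5. The potential of Section 3 varies on the scale of the box, and its attractor is not chaotic. We have not decided whether the noiseless Lyapunov exponents pair for a fixed chaotic lattice of scatterers. Theorem 3.1 shows that a proof would have to use more than the form of (1.1) and uniform bounds on the forces.

## A1. A logarithmic estimate.

The Hessian of the WCA potential is unbounded, so (2.6) gives no estimate uniform in $N$. We use instead a matrix analogue of the logarithmic functional that Crippa and De Lellis [16] employed for flows of Sobolev vector fields.

**Lemma A1.1.** *Let $L$ and $\check L$ be the $m\times m$ flows, $m\ge4$, generated by $\check T+R$ and $\check T$ over a time $t'\ge1$. Suppose that*

$$\int\|R\|_1\le Ct',\qquad\int\|\check T\|_{(r)}\le Ct'\,m\,(r/m)^{5/12}\quad\text{for all }r\le m .$$

*Then $K=L\check L^{-1}$ satisfies $\sum_i|\log s_i(K)|\le C'mt'(t'/\log m)^{5/12}$.*

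*Proof.* Put $Z=m(L-\check L)$. Then

$$\frac d{dt}\binom{\check L}{Z}=\begin{pmatrix}\check T&0\\mR&\check T+R\end{pmatrix}\binom{\check L}{Z}.$$

The trace norm of this generator has integral at most $C'mt'$. By (2.1), both $\log\operatorname{vol}\binom{\check L}{Z}$ and $-\log|\det\check L|$ are at most $C'mt'$. Since $Z=m(K-I)\check L$, adding these bounds gives

$$\frac12\sum_i\log\big(1+m^2s_i(K-I)^2\big)\le C'mt'.$$

Hence the number $r$ of singular values of $K-I$ exceeding $m^{-1/2}$ is at most $C'mt'/\log m$.

By Weyl's inequalities, at most $r$ singular values of $K$ exceed $1+m^{-1/2}$, and at most $r$ are below $1-m^{-1/2}$. Those in between contribute at most $2\sqrt m$ to the sum. For $k\le r$, submultiplicativity and (2.1) give

$$\Sigma_k(K^{\pm1})\le\int\big(2\|\check T\|_{(r)}+\|R\|_1\big).$$

This bounds the contribution of the others, and the claim follows. ∎

*Proof of Theorem 2.1(b).* Let $h_j=|p_j|^2/2+\phi(q_j)$ and $\omega_j=(1+\phi(q_j))^{7/12}$. Let $\Omega_s$ be the change of tangent variables $(\xi_j,\pi_j)\mapsto(\omega_j\xi_j,\pi_j)$ at time $s$. It leaves $R$ unchanged. The mutilated generator becomes block diagonal, with blocks

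$$\begin{pmatrix}(\dot\omega_j/\omega_j)I&\omega_jI\\-\phi''/\omega_j&-\alpha I\end{pmatrix}.$$

Since $|\dot\omega_j/\omega_j|\le C|p_j|(1+\phi)^{1/12}$, the $j$-th block has norm at most $C(1+h_j)^{7/12}+|\alpha|$.

To recover the original $L_t$ and $\check L_t$, add a unit time interval at the beginning with generator $\log\Omega_0$, and one at the end with generator $-\log\Omega_t$. Take $R=0$ on both. The new blocks obey the same bound.

As $\sum_jh_j\le BN$, Hölder's inequality gives

$$\|\check T\|_{(r)}\le Cr^{5/12}n^{7/12}+r|\alpha| .$$

By (2.5), Lemma A1.1 applies with $m=2n$ and $t'=t+2$. The result follows from (2.4). ∎

## A2. Gaussian estimates.

**Lemma A2.1.** *Let $X$ be $n\times n$ with independent $N(0,\sigma^2/n)$ entries. Let $V,W$ be $n\times k$ with $k\le n$, and let $Z$ be $k\times k$. With $\Delta=Cn(1+|\log\sigma|)$,*

$$\mathbb E\log\operatorname{vol}(XV+W)\ge\log\operatorname{vol}\binom VW-\Delta, \tag{A2.1}$$

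$$\mathbb E\log|\det(W^TXV+Z)|\ge\log\operatorname{vol}V+\log\operatorname{vol}W-\Delta. \tag{A2.2}$$

*Proof.* For a centered Gaussian vector $g$ and a fixed vector $b$,

$$\mathbb E\log|b+g|\ge\mathbb E\log|g|,\qquad\mathbb E\log|b+g|\ge\log|b|-C.$$

The first bound follows from Anderson's inequality [17], $\mathbb P(|b+g|\le r)\le\mathbb P(|g|\le r)$. For the second, project on $b$ and use $\inf_s\mathbb E\log|1+sg_1|>-\infty$ for a standard Gaussian $g_1$.

A volume is the norm of the wedge product of the columns, which is linear in each column. So, for independent columns $b_i+g_i$, we may replace each in turn either by $g_i$ at no loss, or by $b_i$ at a loss $C$ in the expected logarithm.

Appending an isotropic Gaussian column with entries of variance $\sigma^2/n$ multiplies the volume by $\sigma\chi_j/\sqrt n$. Here $j$ is the codimension of the span of the previous columns, and $\chi_j$ is a chi variable with $j$ degrees of freedom. Moreover $\sum_{j\le n}|\mathbb E\log(\chi_j/\sqrt n)|\le Cn$.

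For (A2.2), orthonormalize $V$ and $W$. Then $W^TXV$ has independent $N(0,\sigma^2/n)$ entries. Drop $Z$ and apply the preceding estimate.

For (A2.1), multiply on the right so that $\binom VW$ is orthonormal and $V^TV$ is diagonal. The columns $V_i$ are then orthogonal, as are the $W_i$, and $|V_i|^2+|W_i|^2=1$. The columns $XV_i+W_i$ are independent. Replace them by $W_i$ when $|W_i|^2\ge1/2$, and by $XV_i$ otherwise. Append the Gaussian columns last. ∎

*Proof of (4.5).* Suppose first that $k\le n$. Write

$$\check L=\hat L\,G_3A_2G_2A_1G_1,$$

where the $G_m$ are the first three mutilated kicks of the block and the $A_m$ are the flights between them. The kicks have the form

$$G_m=\begin{pmatrix}I&0\\c_mX_m&b_mI\end{pmatrix},\qquad|\log b_m|,\ |\log c_m|\le B|F_m|/\sqrt n ,$$

with $b_m,c_m$ determined by the trajectory. Denote the blocks of a flight by $A^{qq},A^{qp},A^{pq},A^{pp}$. They are bounded, and $\|A^{qp}-\tau I\|\le4B^2\tau^2\le\tau/2$. So $A^{qp}$ has a bounded inverse.

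Condition on the trajectory, on $V$ and on $\hat L$. Let $W$ consist of the first $k$ right singular vectors of $\hat L$, and put $V'=A_1G_1V$ and $W'=A_2^TG_3^TW$. Then

$$\log\operatorname{vol}(\check LV)\ge\Sigma_k(\hat L)+\log|\det(W'^TG_2V')|,$$

and $\mathbb E\Sigma_k(\hat L)\ge\mathbb E\Sigma_k(\check L)-Cn$.

Use subscripts $q,p$ for the upper and lower halves of a frame. The matrix $W'^TG_2V'$ is $c_2(W'_p)^TX_2V'_q$ plus a matrix independent of $X_2$. By (A2.2), it remains to bound $\mathbb E\log\operatorname{vol}V'_q$ and $\mathbb E\log\operatorname{vol}W'_p$ from below. We have

$$V'_q=A_1^{qp}\Big[c_1X_1V_q+\big((A_1^{qp})^{-1}A_1^{qq}V_q+b_1V_p\big)\Big],$$

$$W'_p=(A_2^{qp})^T\Big[c_3X_3^TW_p+\big(W_q+b_3\,(A_2^{pp}(A_2^{qp})^{-1})^TW_p\big)\Big].$$

Each bracket has the form in (A2.1). Its two coefficient matrices, stacked, are the image of an orthonormal frame under a linear map whose inverse has norm at most $Ce^{|\log b_m|}$.

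Since $\mathbb E|F_m|/\sqrt n\le1$, both expected logarithms are at least $-Cn\log(2/\epsilon)$. This proves (4.5) for $k\le n$.

For $k>n$, let $V^\perp$ be an orthonormal frame of the orthogonal complement of $V$. Then

$$\operatorname{vol}(\check LV)=|\det\check L|\,\operatorname{vol}\big((\check L^{-1})^TV^\perp\big),\qquad\Sigma_k(\check L)=\log|\det\check L|+\Sigma_{2n-k}\big((\check L^{-1})^T\big).$$

By (4.4), the claim reduces to the case already proved, for $\check L^\sharp$ and the $(2n-k)$-frame $J^{-1}V^\perp$. ∎
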